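# A continuum of Calabi quasi-morphisms without Lagrangian Floer theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya, Oh, Ohta and Ono constructed uncountably many linearly independent Calabi quasi-morphisms for the monotone $S^2\times S^2$, for the cubic surface, and for toric $k$-point blow-ups of $\mathbb CP^2$ with $k\ge2$. We give a short proof of all three cases using only Hamiltonian Floer theory in dimension four. Varying a valuation on the coefficient field joins the quasi-states of two Galois conjugate idempotents by a path. A Dehn twist argument and a parity argument show that the ends of this path differ.

## Preface

The memoir [FOOO] has two principal results. One is the existence theorem announced in its abstract (Theorem 1.10 there). The other is the heaviness criterion from which that theorem is deduced (Theorem 1.6, called the main theorem in its Section 18).

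This paper gives a new proof of the existence theorem in full and uses no result of [FOOO]. It does not reprove the criterion for arbitrary Lagrangian submanifolds, for which we have no simpler argument. Instead, it shows that the existence theorem does not need that criterion.

## 1. Introduction

### 1.1. Introduction

Let $(M,\omega)$ be a closed symplectic four-manifold. A homogeneous quasi-morphism $\mu:\widetilde{\rm Ham}(M,\omega)\to\mathbb R$ is *Calabi* if
$$\mu(\widetilde\phi_H)=\int_0^1\!\!\int_M H_t\,\omega^2\,dt$$
whenever $H$ is supported in a displaceable open set. Entov and Polterovich [EP1, EP2] obtain such a map from each field factor of quantum homology.

As in [FOOO], a family of quasi-morphisms is *linearly independent* if any $n$ distinct members map some subgroup $\mathbb Z^n\subset\widetilde{\rm Ham}(M,\omega)$ isomorphically onto a lattice in $\mathbb R^n$.

**Theorem 1.1** ([FOOO, Theorem 1.10]). *Each of the following manifolds has a continuum of linearly independent homogeneous Calabi quasi-morphisms on $\widetilde{\rm Ham}(M,\omega)$:*

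1. *the monotone $S^2\times S^2$;*
2. *the cubic surface with the Fubini–Study form;*
3. *for every $k\ge2$, the $k$-point blow-up of $\mathbb CP^2$ with a suitable toric symplectic form.*

*In case (1) they descend to ${\rm Ham}(M,\omega)$.*

The proof in [FOOO] finds a Lagrangian torus for each quasi-morphism. It uses Kuranishi structures, bounding cochains, closed–open maps, disc potentials computed by toric degeneration, and the Kodaira–Spencer map. None of these occurs below. We count no curves with boundary, and classical transversality suffices.

We twist quantum homology by a character depending on a parameter $s$, and give $s$ a valuation $\rho\in[0,\infty]$. Two idempotents $e,e^\dagger$ conjugate over $\mathbb C(s)$ then give two continuous paths of quasi-states, which meet at $\rho=0$. If they differ at $\rho=\infty$, that is, at $s=0$, the intermediate value theorem yields a continuum. So in each example only two quasi-states have to be distinguished.

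**Remark 1.2.**

1. The closest earlier work is that of Y. Sun [Su] on $\mathbb CP^n$. He interpolates between two known quasi-states by scaling the $2$-adic valuation, and derives independence from a max formula. Sections 4 and 5 follow the same scheme. What we add is the conjugation argument, a determinant formula for continuity that also covers the non-monotone case, and the separation of the endpoints in Sections 6–8.
2. Proposition 5.1 uses the Mayer–Vietoris square of Varolgunes [Va]. For ordinary coefficients, Corollary 5.2 is due to Mak, Sun and Varolgunes [MSV]. We prove both for our coefficients.
3. The conclusion of Proposition 6.1 is known from Lagrangian Floer theory [EP3, FOOO]. We have not seen the proof by Dehn twists elsewhere.
4. Eliashberg and Polterovich [ElP] distinguished two quasi-states on $S^2\times S^2$ by symplectic field theory. The use of an eigenvalue of a divisor class in Lemma 7.2 is in the spirit of [BSV]. Section 8 uses Seidel's description of the ideal of a sphere [Se], the cubic equation of Biran and Membrez [BM], and an idea of Kawamoto [Ka] on chains of spheres.
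5. Borman [Bo] proved the case $k=2$ by symplectic reduction. Our forms in (3) are small toric blow-ups of the monotone $S^2\times S^2$. They differ from the forms chosen in [FOOO] and [Bo].

Part 1 constructs the quasi-morphisms. Part 2 reduces Theorem 1.1 to distinguishing two quasi-states, and Part 3 distinguishes them.

### 1.2. Notations and conventions

1. We use the signs of [EP1]. The opposite convention for $X_H$ replaces $\mu$ by $-\mu$.
2. From now on $M$ is a rational surface with $\omega(H_2(M;\mathbb Z))\subset\frac1N\mathbb Z$. It has Morse functions whose indices are all even. We call these *even*.
3. $O_0\subset\mathbb C(s)$ is the ring of rational functions regular at $s=0$. We fix a homomorphism $\chi:H_2(M;\mathbb Z)\to O_0^\times$ and an element $\gamma\in O_0^\times$ that is not a square in $\mathbb C(s)$.
4. Choose $\sigma=\sqrt\gamma\in\mathbb C[[s]]$, and put $O=O_0\oplus O_0\sigma$ and $R=O((T^{1/N}))$. The involution $\sigma\mapsto-\sigma$ of $R$ is written $f\mapsto f^\dagger$.
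5. For $f=\sum a_{ij}s^iT^j\in R$ and $0\le\rho<\infty$, put
$$v_\rho(f)=\min\{\rho i+j\mid a_{ij}\ne0\}.$$
The fraction field of $R$ with this valuation is $K_\rho$. We let $K_\infty=\mathbb C((T^{1/N}))$, with $v_\infty$ the order in $T$, and map $R$ to it by $s\mapsto0$. On $R$ we have $v_\rho\ge v_0$.
6. $QH=H_*(M;\mathbb C)\otimes R$ has unit $1=[M]$ and quantum product
$$a*b=\sum_C(a*b)_C\,\chi(C)T^{\omega(C)}.$$
The intersection pairing satisfies $\langle a*b,c\rangle=\langle a,b*c\rangle$. The factor $\chi$ plays the role of a degree two bulk deformation [FOOO, Us2].
7. An idempotent $e\in QH$ is *simple* if multiplication by $e$ has trace one. Then $e^\dagger$ is simple too. Over every $K_\rho$ we have $a*e=\lambda_e(a)e$ for a scalar $\lambda_e(a)$.

# Part 1. Spectral invariants

## 2. Hamiltonian Floer complex: review

For a nondegenerate Hamiltonian $H$, let $CF(H)$ be the $R$-module generated by the capped one-periodic orbits, with relations $[x,w\#C]=\chi(C)T^{\omega(C)}[x,w]$. One capping for each orbit gives a finite basis. The action is $\mathcal A_H([x,w])=\int H(t,x)\,dt-\int w^*\omega$.

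Fix $\rho$, extend scalars to $K_\rho$, and write $v=v_\rho$. The *level* of a chain is
$$\ell\Big(\sum f_x\,x\Big)=\max_x\big(\mathcal A_H(x)-v(f_x)\big).\tag{2.1}$$
We regard $QH$ as $CF(0)$, with a basis of classical homology classes of level zero.

We use the following standard facts [HS, PSS, MS, Oh1, EP1]. They come from integer counts in fixed homology classes and from action estimates for individual solutions. They therefore hold with the weights $\chi(C)$, which have valuation zero.

**(F1) Continuation.** The differential strictly lowers the level. The continuation and PSS maps $CF(H)\to CF(H')$, where $H$ or $H'$ may be $0$, induce mutually compatible isomorphisms on homology. They raise the level by at most $\int\max(H'_t-H_t)\,dt$, up to an arbitrarily small error. All these matrices have entries in $O_0((T^{1/N}))$ and are independent of $\rho$. For a $C^2$-small even Morse function, the PSS isomorphism is the Morse isomorphism modulo positive powers of $T$.

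**(F2) Product.** The pants product $CF(H)\otimes CF(G)\to CF(H\#G)$ induces $*$. The level of a product is at most the sum of the levels, up to an arbitrarily small error.

**(F3) Duality.** For $\overline H(t,\cdot)=-H(1-t,\cdot)$, the complex $CF(\overline H)$ is dual to $CF(H)$. Dual generators have opposite actions, and the induced pairing on $QH$ is $\langle\ ,\ \rangle$.

**(F4) Naturality.** Let $\tau$ be a symplectomorphism preserving the values of $\chi$ in $K_\rho$. Then $[x,w]\mapsto\pm[\tau x,\tau w]$ is an isomorphism $CF(H,J)\to CF(H\circ\tau^{-1},\tau_*J)$ inducing $\tau_*$ on $QH$. The sign is $+$ if $\tau$ is the identity near $x$.

**(F5) Energy.** Let $H^\xi$, $\xi\in\mathbb R$, be a homotopy with $\partial_\xi H^\xi\le0$. A continuation solution $u$ lowers the action by
$$\iint|\partial_\xi u|^2-\iint(\partial_\xi H^\xi)(u).$$
This is positive unless $u$ is *stationary*, meaning $\partial_\xi u=0$. Suppose that $X_{H^\xi}$ is independent of $\xi$ near every stationary solution. Then the stationary solutions are regular of index zero and count $+1$, and the other solutions are regular for generic almost complex structures. The same holds for the families defining chain homotopies, to which stationary solutions do not contribute.

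## 3. Construction of quasi-morphisms

### 3.1. Algebraic preliminary

Let $W$ be a vector space over a valued field, with a finite basis $x_i$ and a level of the form (2.1). Give its exterior powers and its dual the levels determined by $\ell(x_{i_1}\wedge\dots\wedge x_{i_d})=\sum_j\ell(x_{i_j})$ and $\ell(x_i^*)=-\ell(x_i)$. The next lemma is a determinant form of Usher's lemma on best representatives [Us1].

**Lemma 3.1.** *Let $B\subset W$ have basis $b_1,\dots,b_d$. Put $b=b_1\wedge\dots\wedge b_d$, and let $z\notin B$. Then $\ell$ attains a minimum $c$ on $z+B$, and*
$$c=\ell(b\wedge z)-\ell(b).\tag{3.1}$$
*There is $\varphi\in W^*$ with $\varphi|_B=0$, $\varphi(z)=1$ and $\ell(\varphi)=-c$.*

*Proof.* Reorder the basis so that the term $x_1\wedge\dots\wedge x_d$ realizes $\ell(b)$. Changing the basis of $B$ only rescales $b$, so we may assume $b_i=x_i+\sum_{j>d}\beta_{ij}x_j$.

The coefficient in $b$ of the monomial with $x_i$ replaced by $x_j$ is $\pm\beta_{ij}$. Hence $\ell(\beta_{ij}x_j)\le\ell(x_i)$. Consider the automorphism sending $x_i$ to $b_i$ for $i\le d$ and fixing the other $x_j$. Neither it nor its inverse raises the level, on $W$, on its exterior powers, or on $W^*$.

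We may therefore assume $b_i=x_i$. The minimum is then attained by deleting the first $d$ coordinates of $z$, and (3.1) follows. Take $\varphi=x_j^*/z_j$, where $j>d$ realizes the level of the resulting vector. ∎

### 3.2. Homogenization

For $a\ne0$, let $c(H;a)$ be the least level of a cycle in $CF(H)$ representing $a$. By (F1) it is monotone and $1$-Lipschitz in $H$, so it extends to all Hamiltonians. Adding a function of $t$ to $H$ adds its integral to $c$. Moreover,
$$c(0;a)=\ell(a),\qquad c(H;\lambda a)=c(H;a)-v(\lambda),\qquad c(H\#G;a*b)\le c(H;a)+c(G;b).\tag{3.2}$$

For nondegenerate $H$, the number $c(H;a)$ lies in the countable set ${\rm Spec}(H)+v(K_\rho^\times)$. It is thus constant along any continuous family of nondegenerate Hamiltonians with constant action spectrum. Homotopies of normalized Hamiltonians with fixed time-one map have constant spectrum [Oh2]. So, using normalized Hamiltonians and continuity, $c(\,\cdot\,;a)$ is defined on $\widetilde{\rm Ham}(M,\omega)$.

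**Proposition 3.2.** *Let $e$ be a simple idempotent and ${\rm vol}=\int_M\omega^2$. Then*
$$\mu^e_\rho(\widetilde\phi)=-{\rm vol}\cdot\lim_{n\to\infty}\frac{c(\widetilde\phi^{\,n};e)}n$$
*is a homogeneous Calabi quasi-morphism. For $H\in C^\infty(M)$, the limit $\zeta^e_\rho(H)=\lim c(nH;e)/n$ satisfies*
$$0\le\frac{c(nH;e)}n-\zeta^e_\rho(H)\le\frac{2\ell(e)}n.\tag{3.3}$$
*The functional $\zeta^e_\rho$ is a quasi-state: it is monotone, linear on Poisson commuting functions, and sends $1$ to $1$. It is invariant under ${\rm Ham}(M,\omega)$.*

*Proof.* This is the argument of [EP1, EP2]. Let $H$ be nondegenerate. Lemma 3.1 and (F3) give a class $b$ with $\langle e,b\rangle=1$ and $c(\overline H;b)\le-c(H;e)$. Since $\lambda_e(b)\langle e,1\rangle=1$, we have $v(\lambda_e(b))\le\ell(e)$. Applying (3.2) to $b*e$ gives
$$c(H;e)+c(\overline H;e)\le2\ell(e).$$
Using (3.2) again, we obtain
$$0\le c(\widetilde\phi;e)+c(\widetilde\psi;e)-c(\widetilde\phi\widetilde\psi;e)\le2\ell(e).$$
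Hence $\mu^e_\rho$ is a homogeneous quasi-morphism and (3.3) holds. Homogeneous quasi-morphisms are conjugation invariant and additive on commuting elements. With the monotonicity of $c$, this gives the properties of $\zeta^e_\rho$.

For the Calabi property we use Ostrover's argument [Os]. Let $G$ be nondegenerate, with time-one map displacing the support of $H$. As $t$ varies, the concatenations of $G$ with $(tH)^{\#n}$ have the same nondegenerate fixed points and the same spectrum. Their spectral invariants therefore equal $c(G;e)$. By (3.2), $c(H^{\#n};e)$ is bounded in $n$. Normalizing $H$ gives the Calabi property. ∎

# Part 2. From two quasi-states to a continuum

## 4. Variation of the valuation

**Proposition 4.1.** *Let $e$ be a simple idempotent and $H\in C^\infty(M)$. Then $\rho\mapsto\zeta^e_\rho(H)$ is continuous on $[0,\infty]$, and $\zeta^e_0(H)=\zeta^{e^\dagger}_0(H)$.*

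*Proof.* We indicate $\rho$ by a subscript. Since $\ell_\rho(e)\le\ell_0(e)$, the convergence in (3.3) is uniform in $\rho$. The Lipschitz estimate for $c_\rho$ is also uniform. So it suffices to prove both assertions for $c_\rho(G;e)$ with $G$ nondegenerate.

For $f=\sum f_jT^j\in R$ we have $v_\rho(f)=\min_j(j+\rho\,{\rm ord}_sf_j)$. An index $j$ matters only if ${\rm ord}_sf_j$ is smaller than all earlier orders, and there are finitely many such $j$. Thus $\rho\mapsto v_\rho(f)$ is continuous from $[0,\infty]$ to $(-\infty,\infty]$.

The differential of $CF(G)$ has the same rank $d$ over every $K_\rho$, because its homology always has dimension $\dim H_*(M)$. Choose $d$ of its columns that are independent at $s=0$. They form a basis of the boundaries for every $\rho$. Let $b$ be their wedge product, and let $z$ be the PSS image of $e$.

Both $b$ and $b\wedge z$ have coefficients in $R$ and are nonzero at $s=0$. Their levels are therefore finite and continuous on $[0,\infty]$, and (3.1) gives continuity.

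Replacing $e$ by $e^\dagger$ fixes $b$ and conjugates the coefficients of $b\wedge z$. Since $v_0(f^\dagger)=v_0(f)$, the second assertion also follows from (3.1). ∎

## 5. Linear independence of quasi-morphisms

### 5.1. The max inequality

**Proposition 5.1.** *Let $F,G\ge0$ be smooth functions on $M$ with disjoint supports. For every $\rho$ and $a\ne0$,*
$$c(F+G;a)\le\max\{c(F;a),c(G;a)\}.$$

*Proof.* Take an even Morse function $h$. Choose open neighborhoods $U,V$ of the supports with disjoint closures and with no critical point of $h$ on their boundaries. Scale $h$ so that it is $C^2$-small and $|X_h|<{\rm dist}(U,V)$.

After arbitrarily small time-dependent perturbations of $F$ and $G$, we may assume:

- $F$ is positive on $U$ and zero elsewhere, and likewise for $G$ and $V$;
- $h+F$ and $h+G$ are nondegenerate;
- no critical point of $h$ in $U$ is an orbit of $h+F$, and none in $V$ is an orbit of $h+G$.

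Every one-periodic orbit of $h+iF+jG$ misses $\overline U$ or $\overline V$. In particular $h+F+G$ is nondegenerate. Put $C_{ij}=CF(h+iF+jG)$ for $i,j\in\{0,1\}$, using the same capping whenever a loop occurs more than once.

Switching off $F$ and $G$ monotonically gives continuation maps
$$C_{11}\xrightarrow{\Phi_1}C_{10}\xrightarrow{\Psi_1}C_{00},\qquad C_{11}\xrightarrow{\Phi_2}C_{01}\xrightarrow{\Psi_2}C_{00}.$$
Varying the order of switching gives a homotopy $P$ with $\Psi_1\Phi_1-\Psi_2\Phi_2=\partial P+P\partial$. Hence
$$D(z,x,y,w)=(\partial z,\ \Phi_1z-\partial x,\ \Phi_2z-\partial y,\ \Psi_1x-\Psi_2y-Pz+\partial w)$$
is a differential on $C_{11}\oplus C_{10}\oplus C_{01}\oplus C_{00}$.

By the third assumption, a stationary solution misses $\overline U$ whenever $F$ is being switched off, and misses $\overline V$ whenever $G$ is. So (F5) applies. It gives $D=D_0+D_1$, where $D_0$ counts stationary solutions and $D_1$ strictly lowers the level.

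A generator meeting $\overline U$ or $\overline V$ is paired by $D_0$ with the same loop at an adjacent corner of the square. A generator missing both occurs at all four corners, joined by identity maps. Thus $D_0$ is a direct sum of acyclic integer complexes, each concentrated in one level. It has a contraction $\kappa$ that does not raise the level.

The chain map $Q=D\kappa+\kappa D$ is the identity plus a map that strictly lowers the level. So $Q$ preserves the level and, by finite dimensionality, is invertible. Every $D$-cycle $Y$ then has the primitive $\kappa Q^{-1}Y$, whose level is at most $\ell(Y)$.

Now take cycles $x\in C_{10}$ and $y\in C_{01}$ of least level representing $a$. The differential of $C_{00}$ vanishes by parity, so $\Psi_1x=\Psi_2y$. Hence $(0,x,y,0)$ is a $D$-cycle. The first component $z$ of its primitive is a cycle, $\Phi_1z$ is homologous to $x$, and $\ell(z)\le\max\{\ell(x),\ell(y)\}$. Letting $h$ and the perturbations tend to zero proves the proposition. ∎

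**Corollary 5.2.** *For $\zeta=\zeta^e_\rho$, $H\in C^\infty(M)$ and continuous $f:\mathbb R\to\mathbb R$, we have $\zeta(f\circ H)=f(\zeta(H))$.*

*Proof.* The functional $f\mapsto\zeta(f\circ H)$ is positive, linear and normalized, so it is integration against a probability measure. Suppose the support of this measure contains two points. Then there are disjointly supported smooth $f,g\ge0$ with positive integrals. Homogenizing Proposition 5.1 gives $\int f+\int g\le\max\{\int f,\int g\}$, which is impossible. ∎

### 5.2. Wrap-up

**Theorem 5.3.** *Let $e$ be a simple idempotent with $\zeta^e_\infty\ne\zeta^{e^\dagger}_\infty$. Then the maps $\mu^e_\rho$ and $\mu^{e^\dagger}_\rho$, $\rho\in[0,\infty]$, include a continuum of linearly independent Calabi quasi-morphisms.*

*Proof.* Choose a smooth $H$ on which the two quasi-states differ, and let $I$ be the interval between the two values. By Proposition 4.1, each $t\in I$ equals $\zeta_t(H)$ for some $\zeta_t$ among the $\zeta^e_\rho$ and $\zeta^{e^\dagger}_\rho$. Let $\mu_t$ be the corresponding quasi-morphism.

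Given distinct $t_1,\dots,t_n\in I$, choose smooth $f_i$ with $f_i(t_j)=\delta_{ij}$. Adjust each $f_i$ on a subinterval of $I$ containing no $t_j$, so that $f_i\circ H$ has mean zero. The elements $\widetilde\phi_{f_i\circ H}$ commute, and Corollary 5.2 gives
$$\mu_{t_j}\Big(\prod_i\widetilde\phi_{f_i\circ H}^{\;k_i}\Big)=-{\rm vol}\cdot k_j .$$
They therefore generate the required subgroup $\mathbb Z^n$. ∎

# Part 3. Applications

## 6. Lagrangian spheres and Dehn twists

In this section we work over $K_\infty$.

**Proposition 6.1.** *Let $S\subset M$ be a Lagrangian sphere with $\chi([S])=1$ at $s=0$. Let $e$ be a simple idempotent with $[S]*e\ne0$ over $K_\infty$. If $H$ is constant near $S$, then $\zeta^e_\infty(H)=H|_S$.*

*Proof.* We may assume that $H$ vanishes near $S$. We claim that
$$c(H;[S])\in\tfrac1N\mathbb Z.\tag{6.1}$$
Granting this for all such $H$, the continuous function $t\mapsto c(tH;[S])$ is constant on $\mathbb R$. Since $[S]*e$ is a nonzero multiple of $e$, (3.2) bounds $c(tH;e)$ from above. Thus $\zeta^e_\infty(\pm H)\le0$, and the proposition follows.

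To prove (6.1), take a Weinstein neighborhood $U=\{|p|\le\epsilon\}$ near which $H$ vanishes. We use a standard Dehn twist $\tau$ [Se]. It is supported in the interior of $U$, preserves $|p|$, and is the lift of the antipodal map on $\{|p|\le\epsilon/2\}$. We have $\tau_*[S]=-[S]$. Also, $\tau$ changes any class in $H_2(M)$, and any capping of a loop outside $U$, by a multiple of $[S]$. Such multiples have weight $1$.

Let $g$ be a Morse function on $S$ invariant under the antipodal map. Let $\beta(|p|)$ be a cutoff equal to $1$ near $S$ and supported in $\{|p|<\epsilon/2\}$. Fix a small $\delta'>0$. For small $\delta>0$, approximate $H$ by a nondegenerate $H'$ that equals
$$\delta\big(|p|^2+\delta'\beta(|p|)\,g\big)$$
near $U$. Then $H'\circ\tau=H'$, and the flow of $H'$ preserves $U$. The only one-periodic orbits in $U$ are the critical points of $g$. Their actions lie within $O(\delta)$ of $\frac1N\mathbb Z$.

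Compose the map in (F4) with continuation from $\tau_*J$ to $J$, keeping $H'$ fixed. This gives a chain map $\tau_\#$ of $CF(H')$ that induces $\tau_*$ and does not raise the level. By (F5), $\ell(\tau_\#x-x)<\ell(x)$ for every generator $x$ outside $U$.

Let $z$ be a cycle of least level representing $[S]$. If all its terms of top level were outside $U$, then $\frac12(z-\tau_\#z)$ would represent $[S]$ at a smaller level. So some term of top level lies in $U$, and $c(H';[S])$ is within $O(\delta)$ of $\frac1N\mathbb Z$. Letting $H'\to H$ proves (6.1). ∎

## 7. $S^2\times S^2$ and blow-ups of $\mathbb CP^2$

### 7.1. The manifolds

View $S^2\times S^2$ as the set of pairs $(x,y)$ of unit vectors in $\mathbb R^3$, and give each factor area $2$. Let $A,B$ be the classes of the factors, and put
$$r=2-|x+y|.$$
Then $\{r=0\}$ is the diagonal $\Delta$, of class $A+B$. The set $\{r=2\}$ is the Lagrangian antidiagonal $S$, of class $A-B$. On $\{0<r<2\}$, the flow of $r$ rotates both vectors about $x+y$, and every orbit has minimal period $1$.

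Fix $0<\eta<1/3$ and a point $(x^0,y^0)$ in $\{2-\eta<r<2\}$. It is fixed by the torus that rotates the factors about $x^0$ and $y^0$. Perform $m\ge0$ successive toric blow-ups over this point. Choose their sizes $\epsilon_i<1$ rational, and so small that only a compact subset of $\{2-\eta<r<2\}$ is changed.

Call the result $M_m$, and its exceptional classes $E_i$. For $m\ge1$ it is a toric $(m+1)$-point blow-up of $\mathbb CP^2$. We take
$$\chi(B)=\gamma=1+s,\qquad\chi(A)=\chi(E_i)=1,\qquad\sigma(0)=1.$$

### 7.2. The idempotents

Put $\alpha=T^{-1}A$ and $\beta=T^{-1}B$. Let $\mathcal L\subset QH$ be the $O[[T^{1/N}]]$-span of $1,\alpha,\beta,T^{-2}[pt]$ and the $T^{-1}E_i$.

**Lemma 7.1.** *For $\varepsilon,\varepsilon'\in\{\pm1\}$ there are simple idempotents $e_{\varepsilon\varepsilon'}\in\mathcal L$ with $e_{\varepsilon\varepsilon'}^\dagger=e_{-\varepsilon,\varepsilon'}$ and*
$$e_{\varepsilon\varepsilon'}\equiv\tfrac14(1+\varepsilon\alpha/\sigma)*(1+\varepsilon'\beta)\pmod{T^{1/N}\mathcal L}.$$

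*Proof.* Write the operators $\alpha*$ and $\beta*$ in the given basis of $\mathcal L$. By the dimension formula, a class $C\ne0$ contributes only if $c_1(C)\le3$, and then with the power $T^{\omega(C)-c_1(C)}$. The classes $E_i$ do not contribute, by the divisor axiom.

For generic $J$, a contributing class $C=jA+j'B-\sum m_iE_i$ is represented by a simple $J$-sphere, and $c_1(C)\ge1$. Each $E_i$ is also represented by a $J$-sphere [MS]. Positivity of intersections gives $m_i\ge0$, so
$$\omega(C)-c_1(C)=\sum m_i(1-\epsilon_i)\ge0.$$
Equality forces all $m_i=0$ and $j+j'=1$. The adjunction inequality then gives $C=A$ or $C=B$. Each of these classes has one sphere through a generic point.

Hence both operators preserve $\mathcal L$. Modulo $T^{1/N}$ they kill the $T^{-1}E_i$, and they act on the other four basis vectors as multiplication in
$$O[\alpha,\beta]/(\alpha^2-\sigma^2,\ \beta^2-1),\qquad\alpha\beta=T^{-2}[pt].$$

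The characteristic polynomial of $(\alpha+2\beta)*$ therefore reduces to $X^m\prod(X-\varepsilon\sigma-2\varepsilon')$. The elements $\sigma$ and $\sigma\pm2$ are units of $O$, since $\sigma^2=1+s$ and $\sigma^2-4=s-3$. By Hensel's lemma, each $\varepsilon\sigma+2\varepsilon'$ lifts uniquely to a root $\lambda$. The polynomial factors as $(X-\lambda)g(X)$ with $g(\lambda)$ a unit.

Put $e_{\varepsilon\varepsilon'}=g(\alpha+2\beta)/g(\lambda)$. Multiplication by this class is the projection onto a one-dimensional eigenspace, and the class has the stated reduction. Uniqueness of the lift gives the formula for $\dagger$. ∎

Now set $s=0$, and let $e=e_{\varepsilon\varepsilon'}$. The pairing $T^2\langle\ ,\ \rangle$ has nonnegative valuation on $\mathcal L$, and $T^2\langle e,1\rangle$ has constant term $\pm\frac14$. Since $\lambda_e(a)=\langle e,a\rangle/\langle e,1\rangle$, we obtain
$$v(\lambda_e(a))\ge0\ \text{ for }a\in\mathcal L,\qquad\lambda_e(\alpha)\equiv\varepsilon,\quad\lambda_e(\beta)\equiv\varepsilon'\pmod{T^{1/N}}.\tag{7.1}$$

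### 7.3. Separation of the quasi-states

Choose a smooth $f$ with $0\le f'<1$, equal to $0$ on $[0,\eta]$ and to $2-3\eta$ on $[2-\eta,2]$. Then $F=f(r)$ extends to a smooth function on $M_m$, constant on the blown-up region.

**Lemma 7.2.** *For $e=e_{++}$ or $e=e_{--}$, we have $\zeta^e_\infty(F)\le1$.*

*Proof.* The set $\{r\le\eta\}$ is a disc bundle over $\Delta$. The set $\{r\ge2-\eta\}$ is a blown-up disc bundle over $S$. So there is an even Morse function $h_0$ with these properties:

- $h_0=r$ near the shell $\{\eta\le r\le2-\eta\}$, with smaller values below the shell and larger values above it;
- below the shell, $h_0$ has exactly two critical points $p_0,p_2$, of indices $0$ and $2$.

In Morse homology, $p_0$ and $p_2$ represent $[pt]$ and $A+B$, with suitable orientations. Put $h=\delta h_0$ with $\delta>0$ small.

On the shell, $h+F$ is a function of $r$ with slope strictly between $0$ and $1$. It has no one-periodic orbit there. Elsewhere it differs from $h$ by a locally constant function. So the generators of $CF(h+F)$ are the critical points of $h$, and the differential vanishes by parity. Let $a$ be the class of the cycle $p_2$. Then $c(F;a)\le O(\delta)$.

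Since $F\ge0$ vanishes near $p_2$, (F5) shows that continuation to $CF(h)$ sends $p_2$ to $p_2+\sum f_p\,p$, where $v(f_p)>h(p)-h(p_2)$. These valuations lie in $\frac1N\mathbb Z$. Thus $v(f_{p_0})\ge0$, and $v(f_p)>0$ for all other $p$. By (F1), modulo positive powers of $T$, the class $a$ is $A+B$ plus a complex multiple of $[pt]$. Consequently
$$a\in T(\alpha+\beta)+K_\infty\cdot1+T^{1+1/N}\mathcal L .$$

By (7.1), $\lambda_{e_{++}}(a)-\lambda_{e_{--}}(a)$ has leading term $4T$. So $v(\lambda_e(a))\le1$ for one of the two idempotents. Applying (3.2) to $a^n*e=\lambda_e(a)^ne$ gives
$$c(nF;e)\le n\,c(F;a)+\ell(e)+n .$$
Hence $\zeta^e_\infty(F)\le1+O(\delta)$. One of the two choices of $e$ occurs for arbitrarily small $\delta$, which proves the lemma. ∎

*Proof of Theorem 1.1 (1) and (3).* Take $e$ from Lemma 7.2. Its conjugate is $e_{-+}$ or $e_{+-}$. By (7.1), $\lambda_{e^\dagger}([S])$ has leading term $\pm2T$. Proposition 6.1 gives
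$$\zeta^{e^\dagger}_\infty(F)=2-3\eta>1\ge\zeta^e_\infty(F).\tag{7.2}$$
So Theorem 5.3 applies to every $M_m$.

For $m=0$, the central subgroup $\pi_1{\rm Ham}(M_0)$ is finite [Gr]. Every homogeneous quasi-morphism vanishes on it and therefore descends. ∎

### 7.4. An intersection result

The same argument recovers [FOOO, Theorem 1.12]. The tori of that theorem take the following form under the identification of [OU].

**Corollary 7.3.** *For $-1<b\le-\frac12$, let $L_b=\{x\cdot y=b,\ x_3+y_3=0\}\subset S^2\times S^2$. For every symplectomorphism $\psi$, the torus $\psi(L_b)$ meets the product of the equators.*

*Proof.* Let $\eta\to0$ in (7.2), so that $F\to r$ uniformly. For one choice of $e$ we get $\zeta^e_\infty(r)\le1$ and $\zeta^{e^\dagger}_\infty(r)=2$. Since $r=2-\sqrt{2+2x\cdot y}$, Proposition 4.1 and Corollary 5.2 give a member $\zeta$ of our family with $\zeta(x\cdot y)=b$.

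Rotation invariance gives $\zeta(x_3)=\zeta(y_3)=0$. By Corollary 5.2 and linearity on commuting functions, $\zeta$ vanishes on
$$G=(x\cdot y-b)^2+(x_3+y_3)^2\qquad\text{and}\qquad G'=x_3^2+y_3^2 .$$
If $\psi$ is Hamiltonian and the intersection is empty, then $G'\ge\epsilon-G\circ\psi^{-1}$ for some $\epsilon>0$. Applying $\zeta$ gives $0\ge\epsilon$, a contradiction.

By [Gr], every symplectomorphism is Hamiltonian up to the exchange of factors. That exchange preserves the product of the equators. ∎

## 8. The cubic surface

Let $M$ be the cubic surface, scaled so that $[\omega]=c_1$. We use the following classical facts [Do, Se].

- The Weyl group $W(E_6)$ acts on $H_2(M;\mathbb Z)$ by monodromy, and so preserves Gromov–Witten invariants. It permutes the blow-down bases $L,E_1,\dots,E_6$ and is transitive on ordered pairs of orthogonal roots.
- The classes with nonzero genus zero invariants and $c_1=1$ are those of the $27$ lines $C$. For $c_1=2$ they are the $27$ conic classes $c_1-C$. Each line counts once, and each conic class has one member through a generic point.
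- $M$ contains disjoint Lagrangian spheres $S_1,S_2$, the vanishing cycles of a cubic with two nodes.

The classes of $S_1,S_2$ are orthogonal roots. So we can choose the basis with
$$[S_1]=L-E_1-E_2-E_3,\qquad[S_2]=L-E_1-E_4-E_5 .$$
The root $\theta=2L-\sum E_i$ satisfies $\theta\cdot[S_1]=\theta\cdot[S_2]=-1$. Put $q=1+s$ and define
$$\chi(L)=q,\qquad\chi(E_i)=t_i,\qquad(t_1,\dots,t_6)=(1,1,1,-1,-1,q^2).$$
Then $\chi(\theta)=1$ and $\chi(c_1)=\chi([S_1])=\chi([S_2])=q$.

**Lemma 8.1.** *Over the fraction field, the ideal generated by $\theta$ is spanned by $\theta$ and $\theta^2$. Moreover $\theta^3=\gamma T^2\theta$, where*
$$\gamma=q^4-2q^2+4q+9+4q^{-1}.$$

*Proof.* Since $\chi(\theta)=1$, the reflection in $\theta$ is a ring automorphism. Its $(-1)$-eigenspace is spanned by $\theta$. So the product of $\theta$ with any invariant class, in particular with $\theta^2$, is a multiple of $\theta$. This proves the first assertion and shows that $\theta^3=\gamma T^2\theta$ for some scalar $\gamma$.

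The lines with nonzero intersection with $\theta$ are $E_i$ and $E_i+\theta$. They have intersection number $\pm1$ and weight $t_i$. The residual conics have weight $q/t_i$. Hence
$$\theta^2=-2[pt]+T\sum_it_i(2E_i+\theta)+2T^2q\sum_it_i^{-1}\cdot1 .$$
We have $(2E_i+\theta)\cdot(2E_j+\theta)=2-4\delta_{ij}$ and $\langle\theta^2,\theta^2\rangle=\langle\theta^3,\theta\rangle=-2\gamma T^2$. It follows that
$$\gamma=2\sum t_i^2-\Big(\sum t_i\Big)^2+4q\sum t_i^{-1}=2(5+q^4)-(1+q^2)^2+4q(1+q^{-2}),$$
which is the stated value. ∎

*Proof of Theorem 1.1 (2).* The function $\gamma$ equals $16$ at $s=0$. It has a simple pole at $q=0$, so it is not a square in $\mathbb C(s)$. We use it as the element $\gamma$ of Subsection 1.2.

The class $u=\theta/(\sigma T)$ satisfies $u^3=u$. So
$$e=\tfrac12(u^2+u),\qquad e^\dagger=\tfrac12(u^2-u)$$
are nonzero orthogonal idempotents. They lie in an ideal of dimension at most two, so both are simple.

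Now set $s=0$. Then $\chi([S_i])=1$ and $\langle[S_i]*\theta,1\rangle=-1$. Since $\theta=\sigma T(e-e^\dagger)$, each $[S_i]$ has nonzero product with $e$ or with $e^\dagger$.

Choose $H$ equal to $0$ near $S_1$ and to $1$ near $S_2$. By Proposition 6.1, both $0$ and $1$ occur among the two numbers $\zeta^e_\infty(H)$ and $\zeta^{e^\dagger}_\infty(H)$. These numbers therefore differ, and Theorem 5.3 completes the proof. ∎

## References

[BM] P. Biran, C. Membrez, *The Lagrangian cubic equation*, Int. Math. Res. Not. (2016).

[Bo] M. S. Borman, *Quasi-states, quasi-morphisms, and the moment map*, arXiv:1105.1805.

[BSV] M. S. Borman, N. Sheridan, U. Varolgunes, *Quantum cohomology as a deformation of symplectic cohomology*, J. Fixed Point Theory Appl. 24 (2022).

[Do] I. Dolgachev, *Classical Algebraic Geometry*, Cambridge Univ. Press, 2012.

[ElP] Y. Eliashberg, L. Polterovich, *Symplectic quasi-states on the quadric surface and Lagrangian submanifolds*, arXiv:1006.2501.

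[EP1] M. Entov, L. Polterovich, *Calabi quasimorphism and quantum homology*, Int. Math. Res. Not. (2003).

[EP2] M. Entov, L. Polterovich, *Symplectic quasi-states and semi-simplicity of quantum homology*, Contemp. Math. 460 (2008).

[EP3] M. Entov, L. Polterovich, *Rigid subsets of symplectic manifolds*, Compos. Math. 145 (2009).

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Spectral invariants with bulk, quasi-morphisms and Lagrangian Floer theory*, Mem. Amer. Math. Soc. 260 (2019); arXiv:1105.5123.

[Gr] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985).

[HS] H. Hofer, D. Salamon, *Floer homology and Novikov rings*, in The Floer Memorial Volume, Birkhäuser, 1995.

[Ka] Y. Kawamoto, *Isolated hypersurface singularities, spectral invariants, and quantum cohomology*, arXiv:2304.01847.

[MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

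[MSV] C. Y. Mak, Y. Sun, U. Varolgunes, *A characterization of heaviness in terms of relative symplectic cohomology*, arXiv:2301.12625.

[Oh1] Y.-G. Oh, *Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds*, Progr. Math. 232 (2005).

[Oh2] Y.-G. Oh, *Normalization of the Hamiltonian and the action spectrum*, J. Korean Math. Soc. 42 (2005).

[Os] Y. Ostrover, *A comparison of Hofer's metrics on Hamiltonian diffeomorphisms and Lagrangian submanifolds*, Commun. Contemp. Math. 5 (2003).

[OU] J. Oakley, M. Usher, *On certain Lagrangian submanifolds of $S^2\times S^2$ and $\mathbb CP^n$*, arXiv:1311.5152.

[PSS] S. Piunikhin, D. Salamon, M. Schwarz, *Symplectic Floer–Donaldson theory and quantum cohomology*, in Contact and Symplectic Geometry, Cambridge Univ. Press, 1996.

[Se] P. Seidel, *Lectures on four-dimensional Dehn twists*, Lecture Notes in Math. 1938 (2008); arXiv:math/0309012.

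[Su] Y. Sun, *Arithmetic spectral invariants on projective space*, arXiv:2612.43327.

[Us1] M. Usher, *Spectral numbers in Floer theories*, Compos. Math. 144 (2008).

[Us2] M. Usher, *Deformed Hamiltonian Floer theory, capacity estimates, and Calabi quasimorphisms*, Geom. Topol. 15 (2011).

[Va] U. Varolgunes, *Mayer–Vietoris property for relative symplectic cohomology*, Geom. Topol. 25 (2021).
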